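\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{propn}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}

\title{On polynomials in two variables that represent all large integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Poonen asked whether a polynomial can map $\Z^2$ onto $\mathbb{N}$, and Rawson showed that a conjecture of Vojta rules this out. We show that a polynomial in two variables which represents all large integers represents every integer, with at most one exception. Unless it equals $c+u^bv$ in suitable coordinates, it does so through finitely many polynomial identities. Vojta's conjecture is assumed only when the general fibre has positive genus and at most two places at infinity.
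\end{abstract}

Is there an $F\in\Q[x,y]$ with $F(\Z^2)=\mathbb{N}$? The question goes back to Lew, and became widely known through a MathOverflow post of Poonen \cite{poonen}. Xiao and Yamagishi \cite{xy} gave a negative answer in degree 4, and a preprint of Xiao \cite{xiao} treats degree 6. Rawson \cite{rawson} gave a negative answer in every degree, assuming a conjecture of Vojta: a polynomial representing all positive integers is then unbounded below on $\Z^2$. We determine which other integers such a polynomial has to represent.

It need not represent all of them. Every non-zero integer is an odd number times a power of $-2$, so the values of $(2x+1)(3y+1)$ are exactly the non-zero integers (see \cite{tung}). Our main theorem says that no larger set can be left out.

Let $F\in\Q[x,y]$ be non-constant; it need not be integer valued. If $F=P(G)$ with $P\in\Q[t]$, $G\in\Q[x,y]$ and $\deg P\ge2$, then $F$ represents only $O(N^{1/2})$ integers in $[-N,N]$. We exclude such $F$ from now on. By Bertini's theorem (see \cite{ayad} for the form over $\Q$), all but finitely many of the complex curves $F=c$ are then smooth and irreducible, with the same genus $g$ and the same number $r$ of places at infinity. We call these values of $c$ \emph{general}. Polynomials $u,v$ are \emph{coordinates} if $\Q[u,v]=\Q[x,y]$.

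\begin{theorem}\label{main}
Suppose $F$ represents every sufficiently large positive integer. If $g\ge1$ and $r\le2$, assume Conjecture~\ref{vojta} below. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is an integer $Q\ge1$ and, for each $0\le a<Q$, a pair $X_a,Y_a\in\Z[t]$ with $F(X_a(t),Y_a(t))=Qt+a$.
\item[(b)] $F=c+u^bv$ for some coordinates $u,v$, some $c\in\Q$ and some $b\ge1$, and $F$ represents every integer other than $c$.
\end{enumerate}
In particular, $F$ fails to represent at most one integer.
\end{theorem}

\begin{conj}[Vojta]\label{vojta}
The integral points of a smooth affine surface over $\Q$ of log general type are not Zariski dense.
\end{conj}

This is the hypothesis used in \cite{rawson}. Under it, the sets $F(\Z^2)\cap\Z$ containing all large integers are therefore exactly $\Z$ and the sets $\Z\setminus\{m\}$. Proofs of Vojta's conjecture were announced in December 2026 by Alp\"oge and a collaborator (see \cite[\S1.4]{turcas}) and by OpenAI \cite{openai}. Granting either, Theorem~\ref{main} holds for all $F$. We have not checked those proofs, so we keep the hypothesis visible. Our own methods do not remove it for polynomials such as $(y^2-x^3)^2-y$.

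Alternative (a) resembles the theorems of Davenport, Lewis and Schinzel on equations with a parameter \cite{dls}, and Bresciani's conditional analogue for rational points \cite{bresciani}. The polynomials $axy+bx+cy+d$ representing all integers were found by Pall \cite{pall}.

A \emph{section} of $F$ is a pair $\sigma\in\Q[t]^2$ with $F(\sigma(t))=t$. We identify it with its image, a plane curve isomorphic to $\A^1$. It \emph{covers} an integer $n$ if $\sigma(n)\in\Z^2$. If $Q$ is a common denominator for the coefficients of $\sigma$, and $\sigma$ covers $a$, then $\sigma(Qt+a)\in\Z[t]^2$. So a section covers a periodic set, and (a) says that finitely many sections cover $\Z$. When $r\ge3$, the following unconditional result takes the place of Vojta's conjecture. It applies, for instance, if the top-degree part of $F$ has three distinct linear factors over $\CC$.

\begin{theorem}\label{count}
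Suppose $r\ge3$. Either $F=f(u)v+h(u)$ for some coordinates $u,v$, or there is a finite set of sections covering all but $O(N^{19/20})$ of the integers in $[-N,N]$ that $F$ represents.
\end{theorem}

\begin{corollary}\label{density}
If $r\ge3$, the integers represented by $F$ have a natural density among the positive integers, and the same density among the negative integers.
\end{corollary}

Section 1 treats positive genus under Conjecture~\ref{vojta}, which is not used afterwards. Sections 2 and 3 prove Theorem~\ref{count}. Section 4 deals with the polynomials of genus zero that remain.

\section{Cyclic Covers and Fibres of Positive Genus}

The aim of this section is to obtain (a) when $g\ge1$. The idea of passing to cyclic covers of the plane is Rawson's. The additional step is to twist the covers, so that the curves found on them descend to sections of $F$. We begin with a standard fact.

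\begin{lemma}\label{hilbert}
Let $\Gamma\subset\A^n$ be a curve irreducible over $\Q$, and $t\in\Q[\Gamma]$. Either all the coordinate functions of $\Gamma$ lie in $\Q[t]$, or $t$ takes $O(N^{1/2}\log N)$ integer values in $[-N,N]$ at the integral points of $\Gamma$.
\end{lemma}
\begin{proof}
We may assume $t$ is non-constant. If $\Q(\Gamma)\ne\Q(t)$, the bound is the quantitative form of Hilbert's irreducibility theorem \cite[Chapters 9 and 13]{serre}. Otherwise the coordinates are rational functions of $t$. A rational function which is integral at infinitely many integers is a polynomial, since its polynomial part has bounded denominators and the rest tends to zero.
\end{proof}

Assume $g\ge1$ and fix a general integer $c$. For positive integers $k,a$, let $X_{k,a}$ be the smooth surface $F(x,y)=c+az^k$. Over $\CC$ it does not depend on $a$.

\begin{lemma}\label{big}
If $k$ is large, then $X_{k,a}$ is of log general type, and only finitely many $\gamma\in\CC[z]^2$ satisfy $F(\gamma(z))=c+z^k$.
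\end{lemma}
\begin{proof}
Blow up $\PP^2$ at infinity to get a compactification $Y$ of $\A^2$, with boundary $B$, such that $B+C$ has simple normal crossings, where $C$ is the closure of $F=c$. As $H^1(Y,K_Y)=0$, the map $H^0(Y,K_Y+C)\to H^0(C,K_C)\ne0$ is onto, so the class $K_Y+C$ is effective. The divisor $B$ is big, because a multiple of it contains the pullback of a line. Hence $K_Y+B+C$ is big, and so is $K_Y+B+(1-1/k)C$ for large $k$.

Extend the projection $X_{k,a}\to\A^2$ to a morphism $\pi:Y'\to Y$ from a smooth compactification with boundary $B'$. Let $C'$ be the closure of $z=0$, and arrange that $B'+C'$ has simple normal crossings. The logarithmic ramification formula \cite[Chapter 11]{iitaka} gives $K_{Y'}+B'+C'\ge\pi^*(K_Y+B+C)$. Since $kC'\le\pi^*C$,
\[
K_{Y'}+B'\ge\pi^*\bigl(K_Y+B+(1-1/k)C\bigr),
\]
which proves the first claim.

By Siegel's theorem over function fields \cite{lang,voloch}, the points with coordinates in $\CC[z]$ on an affine curve of positive genus over $\CC(z)$ have bounded degree. So the $\gamma$ form an algebraic set. If it were infinite, it would contain a curve, giving a dominant morphism $T\times\A^1\to X_{k,1}$ with $T$ a smooth curve. This is impossible, since $T\times\A^1$ has logarithmic Kodaira dimension $-\infty$.
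\end{proof}

\begin{propn}\label{posgenus}
Assume Conjecture~\ref{vojta}. If $g\ge1$ and $F$ represents all large integers, then finitely many sections cover $\Z$.
\end{propn}
\begin{proof}
Fix a large prime $k$. Each section $\sigma$ gives one of the finitely many $\gamma$ of Lemma~\ref{big}, namely $\sigma(c+z^k)$. So there are finitely many sections. Let $Q$ be a common denominator for them.

Suppose $\eta\in\Q[z]^2$ satisfies $F(\eta(z))=c+az^k$. Then $\eta(z)=\gamma(a^{1/k}z)$ for one of the $\gamma$. If $\eta\in\Q[z^k]^2$, then $\eta=\sigma(c+az^k)$ for a section $\sigma$. If not, $\gamma$ has a coefficient $\lambda\ne0$ at some $z^j$ with $k\nmid j$, and $\lambda a^{j/k}\in\Q$. This confines $a$ to finitely many classes in $\Q^\times/\Q^{\times k}$, and the integers in these classes have density zero.

Given $n\in\Z$, choose $a>0$ outside these classes with $a\equiv n-c\pmod Q$. The surface $X_{k,a}$ has an integral point above every large $z$, and by the conjecture these points lie on finitely many curves. By Lemma~\ref{hilbert}, one of the curves has the form $(\eta(z),z)$ with $\eta\in\Q[z]^2$ and contains an integral point with $z\equiv1\pmod Q$. By the choice of $a$, we have $\eta=\sigma(c+az^k)$ for a section $\sigma$. Thus $\sigma$ covers an integer congruent to $n$ modulo $Q$, and so covers $n$.
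\end{proof}

\section{Integral Points Near the Branches at Infinity}

In this section and the next, $r\ge3$. After subtracting a general integer from $F$, we may assume that the curve $F=0$ is irreducible with $r$ places at infinity. Our goal is the following.

\begin{propn}\label{cover}
There are an integer $D$ and a possibly reducible curve $Z$ over $\Q$, of degree at most $D$, with the following property. For large $N$, let $\cP_N$ be the set of $P\in\Z^2\setminus Z$ with $N\le|F(P)|<2N$. The coordinates of these points are at most $N^D$ in absolute value. Moreover, if $q\ge N^{4/9}$ is an integer, the points of $\cP_N$ in any one class modulo $q$ lie on a curve over $\Q$ of degree at most $D$.
\end{propn}

The bound on the coordinates comes from Runge's method \cite{runge} and from the Subspace Theorem, which Corvaja and Zannier \cite{cz} applied in a similar way to a single curve with three points at infinity. The second assertion comes from the determinant method of Bombieri and Pila \cite{bp}, in Heath-Brown's $p$-adic form \cite{hb}.

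Let $d=\deg F$. Choose two independent integral linear forms, neither dividing the top-degree part of $F$. At each point, one of them is at least as large as the other in absolute value. Taking them as variables, in either order and with either sign, we may suppose that $\deg_yF=d$ and consider only points with $|y|\le x$.

Write $F=\kappa\prod_{\psi\in\Phi}(y-\psi)$ with $\kappa\in\Q$. Here $\Phi$ consists of $d$ distinct Puiseux series in $1/x$, which have algebraic coefficients and converge for large $x$. For such a series, $\deg$ denotes the largest exponent of $x$; each root has degree at most 1. The Galois group $\cG$ of $F$ over $\Q((1/x))$ permutes $\Phi$ and preserves $\deg$. The places at infinity correspond to the irreducible factors of $F$ over $\CC((1/x))$.

Fix a root $\phi$. For real $\theta$, and a polynomial $f$ in $y$ with Puiseux series as coefficients, put
\[
\delta_\theta(f)=\max_j\,(\deg c_j+j\theta),\qquad\text{where } f=\sum_jc_j(y-\phi)^j .
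\]
This is continuous in $\theta$, ultrametric on sums and additive on products. Let $E$ be the minimal polynomial of $\phi$ over $\Q((1/x))$, and define
\begin{align*}
w(\theta)&=\delta_\theta(F)=\sum_{\psi\in\Phi}\max(\theta,\deg(\phi-\psi)),\\
\beta(\theta)&=\frac{\delta_\theta(E)}{\deg_yE}=\frac1{|\cG|}\sum_{\tau\in\cG}\max(\theta,\deg(\phi-\tau\phi)).
\end{align*}
The function $w$ is strictly increasing, with a single zero $\theta_*$. The function $\beta$ is a Galois-averaged form of the skewness of Favre and Jonsson \cite{fj}. The next lemma uses a construction in the manner of Fekete and Szeg\H{o}; for results like (ii), see Xie \cite{xie}.

\begin{lemma}\label{aux}
Fix $\theta$.
\begin{enumerate}
\item[(i)] If $b>0$ and $b\ge\beta(\theta)$, there are linearly independent $f_1,f_2,\ldots\in\Q[x,y]$ with $\delta_\theta(f_i)\le\sqrt{2bi}+O(1)$.
\item[(ii)] If $\beta(\theta)<0$, there is a non-zero $f\in\Q[x,y]$ with $\delta_\theta(f)<0$.
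\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=\deg_yE$. For $j=i+nl$ with $0\le i<n$, put $e_j=y^iE^l$. This is monic of degree $j$ in $y$, and $\delta_\theta(e_j)=j\beta(\theta)+O(1)$. Removing the negative powers of $x$ from the coefficients of $y^{j-1},\ldots,y^0$ in turn, we obtain
\[
h_j=e_j+\sum_{l<j}a_{jl}e_l\in\Q[x,y],\qquad a_{jl}\in x^{-1}\Q[[x^{-1}]].
\]
The polynomials $x^ih_j$ are linearly independent. In case (i) we have $\delta_\theta(x^ih_j)\le i+bj+O(1)$, and at least $s^2/(2b)$ pairs $i,j\ge0$ satisfy $i+bj\le s$. This proves (i).

In case (ii), choose $j_0$ with $\delta_\theta(e_l)<0$ for all $l\ge j_0$. For $j\ge j_0$, expand $h_j$ in the terms $x^{-i}e_l$ with $i\ge0$. Only finitely many such terms have $\delta_\theta\ge0$, so some non-trivial linear combination of the $h_j$ contains none of them.
\end{proof}

Let $T_K$ be the sum of the first $K$ terms of $0,1,1,2,2,2,\ldots$, the list of degrees of monomials in two variables. Then
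\[
T_K=\sum_{i\le K}\sqrt{2i}+O(K)=\tfrac23K\sqrt{2K}+O(K).
\]
Call $\theta\ge\theta_*$ \emph{good} if there are a subspace $V\subset\Q[x,y]$ of finite dimension $K\ge1$, and a basis $f_1,\ldots,f_K$ of $V\otimes\Qb$, with
\begin{equation}\label{good}
\sum_{i=1}^K\delta_\theta(f_i)<\tfrac49\,w(\theta)\,T_K .
\end{equation}
Taking $K$ large in Lemma~\ref{aux}(i), or $K=1$ in (ii), shows that
\begin{equation}\label{crit}
\theta\text{ is good whenever }\beta(\theta)<\tfrac{16}{81}\,w(\theta)^2 .
\end{equation}
We will show that every $\theta\ge\theta_*$ is good.

Say that roots $\psi,\chi$ lie in the same \emph{$\theta$-class} if $\deg(\psi-\chi)\le\theta$. Let $I=I(\theta)$ be the union of the $\theta$-classes of the conjugates of $\phi$, and let $F_I=\prod_{\chi\in I}(y-\chi)$. For each $\chi\in I$, the average of $\max(\theta,\deg(\phi-\tau\chi))$ over $\tau\in\cG$ is $\beta(\theta)$. Since $I$ is stable under $\cG$, summing over $\chi$ gives $\delta_\theta(F_I)=|I|\beta(\theta)$. Conjugating, we get
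\begin{equation}\label{potential}
\sum_{\chi\in I}\max(\theta,\deg(\chi_0-\chi))=|I|\,\beta(\theta)\qquad\text{for every }\chi_0\in I .
\end{equation}
In particular, $w(\theta)=d\beta(\theta)$ if $I(\theta)=\Phi$.

\begin{lemma}\label{runge}
If $I(\theta)\ne\Phi$ and $\beta(\theta)\ge0$, then $w(\theta)>0$ and $8\beta(\theta)\le w(\theta)^2$.
\end{lemma}
\begin{proof}
Let $J=\Phi\setminus I$ and $F_J=\prod_{\psi\in J}(y-\psi)$, and put
\[
R=\deg\operatorname{Res}_y(F_I,F_J)=\sum_{\chi\in I,\ \psi\in J}\deg(\chi-\psi).
\]
Every term of this sum exceeds $\theta$. Each $\chi\in I$ lies in the class of a conjugate of $\phi$, so $\deg F_J(\chi)=\deg F_J(\phi)=\delta_\theta(F_J)$. This common value is $R/|I|$, and therefore
\[
w=|I|\beta+R/|I| .
\]
Given $\psi\in J$, choose $\chi_0\in I$ with $\deg(\psi-\chi_0)$ least. Then $\deg(\psi-\chi)\ge\max(\theta,\deg(\chi_0-\chi))$ for all $\chi\in I$, with strict inequality at $\chi=\chi_0$. By \eqref{potential}, $\deg F_I(\psi)>|I|\beta\ge0$. Hence $R>0$ and $w>0$.

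Now each irreducible factor of $F_J$ over $\CC((1/x))$ contributes a positive integer to $R$, namely the degree of its resultant with $F_I$. The same holds for each factor of $F_I$, because $\deg F_J(\chi)=R/|I|>0$. Since $r\ge3$, one of $F_I,F_J$ has at least two factors. So $R\ge2$, and $w^2\ge4\beta R\ge8\beta$.
\end{proof}

The next lemma uses an approximate root in the sense of Abhyankar and Moh. A related statement on the horizontal divisors of $F$ is due to Kaliman \cite{kaliman}.

\begin{lemma}\label{single}
If $I(\theta_*)=\Phi$, then each $\theta_*$-class consists of one root. In particular, $\cG$ is transitive on $\Phi$.
\end{lemma}
\begin{proof}
The group $\cG$ permutes the classes transitively, so they have a common size $n$. Suppose $n>1$. Expand $(F/\kappa)^{1/n}=y^{d/n}+\cdots$ in descending powers of $y$, and let $G\in\Q[x,y]$ be the part with non-negative exponents.

Let $x$ be a complex number of large modulus, and fix a determination of its fractional powers. In the $y$-plane, draw a circle of radius $A|x|^{\theta_*}$ around one root from each class, where $A$ is a large constant. For large $|x|$, the discs are disjoint, each contains the $n$ roots of its class, and every root is at least half a radius away from every circle. So $(F/\kappa)^{1/n}$ is single valued outside the discs. It is $O(1)$ on the circles, since the sum \eqref{potential} equals $w(\theta_*)=0$. If $y$ is a root, Cauchy's formula gives
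\[
G(x,y)=\frac1{2\pi i}\sum_{\text{circles}}\oint\frac{(F(x,\zeta)/\kappa)^{1/n}}{\zeta-y}\,d\zeta=O(1).
\]
The part of the curve $F=0$ where $x$ is bounded is itself bounded. Thus $G$ is bounded on this irreducible curve, and hence constant on it. So $F$ divides $G$ minus a constant, which contradicts $0<\deg_yG<d$.
\end{proof}

\begin{lemma}\label{allgood}
Every $\theta\ge\theta_*$ is good.
\end{lemma}
\begin{proof}
\emph{Case 1: $I(\theta_*)\ne\Phi$.} Let $\theta_1>\theta_*$ be least with $I(\theta_1)=\Phi$. Since $\frac18<\frac{16}{81}$, Lemma~\ref{runge} and \eqref{crit} deal with $\theta<\theta_1$. By continuity, $\beta/w^2\le\frac18$ at $\theta_1$. Beyond this point $\beta/w^2=1/(dw)$ decreases, so \eqref{crit} still applies.

\emph{Case 2: $I(\theta_*)=\Phi$.} Now $w=d\beta$ for all $\theta\ge\theta_*$, and the roots are conjugate by Lemma~\ref{single}. They therefore have a common ramification index $m$, so they are series in $x^{-1/m}$, and $d=rm$. Put
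\[
\theta_0=\min_{\psi\ne\phi}\deg(\phi-\psi),\qquad w_0=w(\theta_0),\qquad\beta_0=w_0/d .
\]
Lemma~\ref{single} gives $\theta_0>\theta_*$, so $w_0>0$. The $\theta_0$-classes have a common size, which is at least 2. The terms of the sum defining $w_0$ lie in $\frac1m\Z$ and are constant on each class. Hence $mw_0\ge2$, and so $dw_0\ge2r\ge6$.

Write $w(\theta)=\rho w_0$. If $\rho\ge\frac78$, then $\beta/w^2=1/(d\rho w_0)\le\frac4{21}<\frac{16}{81}$, and we are done. Suppose $0\le\rho<\frac78$. The slope of $w$ is 1 below $\theta_0$, so $\Delta:=\theta_0-\theta$ equals $(1-\rho)w_0$.

Let $V$ be spanned by the first $K$ polynomials of Lemma~\ref{aux}(i), applied at $\theta_0$ with $b=\beta_0$. There is an integer $s=\sqrt{2\beta_0K}+O(1)$ such that $\delta_{\theta_0}\le s$ on $V\otimes\Qb$. Each element of this space then has an expansion
\[
\sum_{i,j\ge0}c_{ij}\,x^{s-j\theta_0-i/m}(y-\phi)^j,\qquad c_{ij}\in\Qb,
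\]
and the $(i,j)$ term has $\delta_\theta=s-(i/m+j\Delta)$. List the pairs $(i,j)$ in increasing order of $i/m+j\Delta$, and call the resulting values $t_1\le t_2\le\cdots$. At most $m(t+1/m+\Delta)^2/(2\Delta)$ of these are $\le t$. Therefore
\[
t_l\ge\sqrt{2l\Delta/m}-O(1),\qquad\text{where }\Delta/m=r(1-\rho)\beta_0\ge3(1-\rho)\beta_0 .
\]
By linear algebra, $V\otimes\Qb$ has a basis $f_1,\ldots,f_K$ in which the first $l-1$ coefficients of $f_l$ vanish. Then $\delta_\theta(f_l)\le s-t_l$, so
\[
\sum_l\delta_\theta(f_l)\le\sqrt{\beta_0}\,\Bigl(\tfrac32-\sqrt{3(1-\rho)}\Bigr)T_K+O(K).
\]
On the other hand $w(\theta)=\rho w_0\ge\rho\sqrt{6\beta_0}$. Thus \eqref{good} holds for large $K$, provided that
\[
\tfrac32-\sqrt{3(1-\rho)}<\tfrac{4\sqrt6}{9}\,\rho .
\]
This is true at $\rho=0$. It is true at $\rho=\frac78$, where the left side is below $0.89$ and the right side is above $0.95$. By convexity it is true in between.
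\end{proof}

We also need Schmidt's Subspace Theorem \cite{schmidt}.

\begin{theorem}[Schmidt]\label{subspace}
Let $L_1,\ldots,L_K$ be independent linear forms in $K$ variables with algebraic coefficients, and let $\eta>0$. The non-zero $\mathbf z\in\Z^K$ with $\prod_i|L_i(\mathbf z)|<\|\mathbf z\|^{-\eta}$ lie in finitely many proper subspaces of $\Q^K$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{cover}]
Let $P=(x,y)$ be an integral point with $|y|\le x$ and $N\le|F(P)|<2N$, so that $x$ is large. Sort these points according to which root is nearest to $y$. It is enough to treat those belonging to our fixed root $\phi$. Define $\theta=\theta(P)$ by $|y-\phi(x)|=x^\theta$. For each root $\psi$ we have $|y-\psi(x)|\asymp\max(x^\theta,|\phi(x)-\psi(x)|)$. Hence
\begin{equation}\label{sizes}
N\asymp x^{w(\theta)},\qquad\text{and also}\qquad |f(P)|\ll_fx^{\delta_\theta(f)}\quad(f\in\Qb[x,y]),
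\end{equation}
with constants independent of $P$. For large $N$ we have $\theta_*<\theta\le2$.

Take $V$ and $f_i$ satisfying \eqref{good} at $\theta_*$. Since $w(\theta_*)=0$, there is an $\epsilon>0$ such that $\sum_i\delta_\theta(f_i)\le-\epsilon$ on $[\theta_*,\theta_*+\epsilon]$. Let $h_1,\ldots,h_K\in\Z[x,y]$ be a basis of $V$. The $f_i(P)$ are independent linear forms in the integer vector $\mathbf z=(h_i(P))_i$, and $\|\mathbf z\|\le x^{O(1)}$. If $\theta(P)\le\theta_*+\epsilon$, the product of these forms is $O(x^{-\epsilon})$. By Theorem~\ref{subspace}, one of finitely many non-zero elements of $V$ then vanishes at $P$. We include their zero sets in $Z$.

The remaining points have $\theta\in[\theta_*+\epsilon,2]$. Here $w$ is bounded away from zero, so \eqref{sizes} gives $x\le N^{O(1)}$ and $|f(P)|\ll_fN^{\delta_\theta(f)/w(\theta)}$. By Lemma~\ref{allgood}, continuity and compactness, this range of $\theta$ is a finite union of intervals, each of which has a space $V$, a basis $f_i$ of $V\otimes\Qb$, and constants $a_i$ with
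\[
|f_i(P)|\ll N^{a_i},\qquad\sum_ia_i<\tfrac49T_K .
\]
Fix one interval, and a basis $h_i\in\Z[x,y]$ of its space $V$. Let $P_1,\ldots,P_K$ be points belonging to the interval and congruent modulo $q$. The integer $\det(h_i(P_j))$ is a fixed multiple of $\det(f_i(P_j))$, so it is $O(N^{\sum a_i})$. Write $P_j=P_1+q\mathbf z_j$ and expand the $h_i$ in monomials in $\mathbf z_j$. The Cauchy--Binet formula shows that the determinant is divisible by $q^{T_K}\ge N^{4T_K/9}$. So it vanishes for large $N$. As this holds for any $K$ such points, some non-zero element of $V$ vanishes at all the points of the class that belong to the interval. The product of these elements, over the finitely many cases, defines the required curve.
\end{proof}

\section{Values Not Covered by Sections}

We now deduce Theorem~\ref{count}. We first count the values that are not covered by sections of bounded degree, and then find out when there are infinitely many such sections.

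Keep $D$ and $\cP_N$ as in Proposition~\ref{cover}. For each integer in $F(\cP_N)$ that is not covered by a section of degree at most $D$, choose one point of $\cP_N$ with that value. Let $\cP$ be the set of chosen points.

\begin{lemma}\label{curves}
Let $\Gamma$ be a curve of degree at most $D$, irreducible over $\Q$, with more than $D^2+2D$ points of $\cP$. Then $\Gamma$ has a primitive equation $H\in\Z[x,y]$ with coefficients of size $N^{O(1)}$, and one of the following holds, with constants independent of $\Gamma$.
\begin{enumerate}
\item[(i)] $|\cP\cap\Gamma|\ll_\epsilon N^\epsilon$ for every $\epsilon>0$.
\item[(ii)] Let $q\ge N^{451/900}$ be squarefree and prime to the denominators of $F$. Any class modulo $q$ which reduces to a smooth point of $H=0$ modulo each prime factor of $q$ contains $O(1)$ points of $\cP\cap\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
By B\'ezout's theorem, $\Gamma$ is absolutely irreducible, and is the only curve of its degree through these points. Cramer's rule then bounds $H$. Also $F$ is non-constant on $\Gamma$, since it is injective on $\cP$.

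Suppose first that $\Q(\Gamma)=\Q(F)$. By the choice of $\cP$, the curve $\Gamma$ is not a section. So one coordinate, say $x$, equals $a(F)/b(F)$ on $\Gamma$, where $a,b\in\Z[t]$ are coprime of degree at most $D$ and $b$ is non-constant. The relations $b(F(P))x(P)=a(F(P))$, at more than $2D$ points of $\cP$, determine the pair $(a,b)$ up to a scalar among pairs of no larger degrees. So its coefficients can be taken to be $N^{O(1)}$. For $P\in\cP\cap\Gamma$, the integer $b(F(P))$ divides $a(F(P))$, and hence divides the non-zero resultant of $a$ and $b$. The divisor bound gives (i).

Otherwise one coordinate, say $x$, is not in $\Q(F)$. The $2k$ functions $F^i$ and $xF^i$, for $0\le i<k$, are then linearly independent on $\Gamma$. Their determinant at $2k$ points of $\cP\cap\Gamma$ is an integer of size $O_k(N^{k(k-1)+Dk})$. Suppose the points lie in one class as in (ii). For each $p\mid q$, Hensel's lemma parametrises that class on $\Gamma$ by power series over $\Z_p$ in one variable ranging over $p\Z_p$. So the determinant is divisible by $q^{0+1+\cdots+(2k-1)}=q^{k(2k-1)}$. Since $\frac{451}{900}>\frac12$, it vanishes if $k$ is a large constant and $N$ is large. The points of the class therefore lie on a curve of bounded degree not containing $\Gamma$, which gives (ii).
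\end{proof}

The device of changing the modulus one prime at a time, used in the next proof, is taken from Salberger's work on the determinant method \cite{salberger}.

\begin{propn}\label{sparse}
All but $O(N^{19/20})$ of the integers in $[-N,N]$ represented by $F$ are covered by sections of degree at most $D$.
\end{propn}
\begin{proof}
Lemma~\ref{hilbert} deals with the values taken on $Z$. By dyadic summation, it is enough to show that $|\cP|\ll N^{19/20}$.

Let $s$ be a large constant, and choose distinct primes $p_1,\ldots,p_s$ in $[N^{1/900},2N^{1/900}]$. For $A\subset\{1,\ldots,s\}$ put $q_A=\prod_{i\in A}p_i$. If $|A|=400$ then $q_A\ge N^{4/9}$, so Proposition~\ref{cover} provides a curve for each class modulo $q_A$. Fix these curves. For $P\in\cP$, let $\Gamma_A(P)$ be a $\Q$-irreducible component through $P$ of the curve attached to its class.

Suppose the $\Gamma_A(P)$ are not all equal. Then $\Gamma_A(P)\ne\Gamma_{A'}(P)$ for some $A,A'$ with $|A\cup A'|=401$. The class of $P$ modulo $q_{A\cup A'}$ leaves $O(1)$ choices for these two curves, and hence for $P$. This accounts for $O(N^{802/900})$ points.

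For each other point, write $\Gamma(P)$ for the common curve. Only $O(N^{8/9})$ curves occur. At a cost of $O(N^{8/9+\epsilon})$ points, we may assume that $\Gamma(P)$ is as in Lemma~\ref{curves}(ii) and is smooth at $P$. Some partial derivative of $H$ at $P$ is then a non-zero integer of size $N^{O(1)}$. The number of $p_i$ dividing it is bounded independently of $s$. So, if $s$ is large enough, there is a set $B$ of size 451 such that $P$ is a smooth point modulo $p_i$ for all $i\in B$.

Fix $B$, and a subset $A$ of size 400. There are $O(q_A^2)$ choices for the class of $P$ modulo $q_A$ together with $\Gamma(P)$. The curve has at most $Dp$ points modulo a prime $p$, so there are then $O(q_B/q_A)$ choices for the class modulo $q_B$. By Lemma~\ref{curves}(ii), each leaves $O(1)$ choices for $P$. The total is $O(q_Aq_B)=O(N^{851/900})$, and $\frac{851}{900}<\frac{19}{20}$.
\end{proof}

To study the sections themselves, we use the theorem of Abhyankar and Moh \cite{am} in the following form; see also \cite[Corollary 1]{rawson}. Recall that $\A^1$ has no non-trivial forms over $\Q$.

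\begin{theorem}[Abhyankar--Moh]\label{am}
A closed curve in $\A^2$, defined over $\Q$ and isomorphic to $\A^1$, is given by $u=0$ for some coordinates $u,v$.
\end{theorem}

\begin{lemma}\label{linear}
If $F$ has infinitely many sections of degree at most $D$, then $F=f(u)v+h(u)$ for some coordinates $u,v$.
\end{lemma}
\begin{proof}
Work over $\CC$, and blow up $\PP^2$ at infinity until $F$ becomes a morphism $Y\to\PP^1$. Let $B$ be the union of the boundary components on which $F$ is non-constant. The closure $\Gamma$ of a section is a smooth rational curve, and can meet $B$ only above $\infty$. Our sections have bounded degree, and so bounded multiplicities at the points blown up. Hence they lie in finitely many divisor classes, and $\Gamma\cdot B$ is bounded.

Blow up the points of $B$ above $\infty$, and replace $B$ and the $\Gamma$ by their strict transforms. This lowers every positive $\Gamma\cdot B$. After finitely many repetitions, all the $\Gamma$ are disjoint from $B$. They still lie in finitely many classes, so infinitely many are linearly equivalent to one of them, say $\Gamma_0$.

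A function in $H^0(Y,\Gamma_0)$ has no pole on $B$, so it is constant on each component of $B$. Since $r\ge2$, we can choose one or two components which together meet a general fibre in at least two points. A function in $H^0(Y,\Gamma_0)$ vanishing on them has at least two zeros and at most one pole on a general fibre, so it is zero. Hence $h^0(Y,\Gamma_0)\le2$. Riemann--Roch gives $h^0(Y,\Gamma_0)\ge\Gamma_0^2+2$. Thus $\Gamma_0^2\le0$, and the other sections in this class are disjoint from $\Gamma_0$.

By Theorem~\ref{am}, choose coordinates in which $\Gamma_0$ is $u=0$. On each of the other sections $u$ is a polynomial without zeros, and so is constant. Therefore $F(u_0,v)$ has degree 1 in $v$ for infinitely many $u_0$, and $F$ has the stated form.
\end{proof}

Proposition~\ref{sparse} and Lemma~\ref{linear} together prove Theorem~\ref{count}.

\section{Arithmetic of the Remaining Polynomials}

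It remains to treat the polynomials that are linear in one coordinate, and those with $g=0$ and $r\le2$.

A change of coordinates need not preserve $\Z^2$. However, we can always rescale coordinates $u,v$ so that they lie in $\Z[x,y]$. The image $\Lambda\subset\Z^2$ of $\Z^2$ under $(u,v)$ is then a union of classes modulo $M$, where $M$ is a common denominator for the inverse map. This plays the role of \cite[Proposition 2]{rawson}.

\begin{propn}\label{monomial}
If $F=c+u^bv$, with $b\ge1$, represents all large integers, then it represents every integer $m\ne c$.
\end{propn}
\begin{proof}
After rescaling, $F=c+\kappa u^bv$ on $\Lambda$. We may assume $Mc\in\Z$. By Dirichlet's theorem there is a large prime $p$ such that $p'=\pm p$, taken with the sign of $m-c$, is congruent to 1 modulo $M$. Then $c+(m-c)p'$ is a large positive integer. So $\kappa u^bv=(m-c)p'$ for some $(u,v)\in\Lambda$, and $p$ divides $u^bv$ exactly once. Either $p\mid v$, or $b=1$ and $p\mid u$. Dividing that coordinate by $p'$ does not change its class modulo $M$, and gives a point of $\Lambda$ where $F=m$.
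\end{proof}

Next suppose $F=f(u)v+h(u)$ with $\deg f\ge2$. By adding a polynomial in $u$ to $v$, rescaling, and renaming $f$ and $h$, we arrange that
\[
LF=f(u)v+h(u),\qquad f,h\in\Z[u],\quad\deg h<\deg f,
\]
for a positive integer $L$. For each integer $u$ with $f(u)\ne0$, put
\[
A_u=\{f(u)v+h(u):(u,v)\in\Lambda\}.
\]
This set has period $M|f(u)|$ and lies in one class modulo $f(u)$. The corresponding line is a section, and it covers $n$ exactly when $Ln\in A_u$. If $\deg h=1$, the line $v=0$ is also a section, and we let $A'$ be the periodic set of values of $LF$ at its points in $\Lambda$. Otherwise let $A'$ be empty. If $v\ne0$ and $|u|$ is large, then $|LF|\gg u^2$. So all but $O(\sqrt N)$ of the values of $LF$ in $[-N,N]$ lie in
\begin{equation}\label{union}
A'\cup\bigcup_{|u|\ll\sqrt N}A_u .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{density}]
In the second alternative of Theorem~\ref{count}, the represented integers form a periodic set up to a set of density zero. In the first, the general fibre is $\A^1$ with the roots of $f$ removed, so $\deg f\ge r-1\ge2$. The sets in \eqref{union} with $|u|>U$ contribute at most $2N\sum_{|u|>U}|f(u)|^{-1}+O(\sqrt N)$ integers of $[-N,N]$. So the represented integers are approximated arbitrarily well, in density, by periodic sets.
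\end{proof}

For a finite set $S$ of primes, let $[n]_S$ be the largest divisor of $n\ne0$ composed of primes in $S$. We use the following consequence of the $p$-adic Roth theorem \cite[Theorem 2.1]{beg}.

\begin{theorem}\label{spart}
If $f\in\Z[u]$ has degree $n\ge2$ and no repeated root, then $[f(u)]_S\ll_{f,S,\epsilon}|f(u)|^{1/n+\epsilon}$ for every $\epsilon>0$ and all integers $u$ with $f(u)\ne0$.
\end{theorem}

\begin{propn}\label{lineararith}
If $F=f(u)v+h(u)$, with $f\ne0$, represents all large integers, then (a) or (b) holds.
\end{propn}
\begin{proof}
If $f$ is constant, we may take $F=\kappa v$. The sections $u=0,\ldots,M-1$ then cover every represented integer, and (a) follows by periodicity. Otherwise, reduce to $\deg h<\deg f$. If $f$ has just one distinct root, move it to 0, so that $f=\kappa u^b$. If $h$ is then constant, Proposition~\ref{monomial} gives (b). So we may assume that either $f$ has two distinct roots, or $f=\kappa u^b$ with $1\le\deg h<b$. In both cases $\deg f\ge2$, and we use the notation above. Suppose that (a) fails.

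Choose an integer $e$ such that $f$ and $h-e$ have no common root. Choose a non-empty finite set $S$ of primes, containing those that divide $LM$ or the period of $A'$, such that $f$ and $h-e$ have no common root modulo any prime outside $S$. The set $A'$, and the sets $A_u$ with $f(u)$ an $S$-unit, define open and closed subsets of $\Omega=\prod_{\ell\in S}\Z_\ell$. As (a) fails, no finite number of them cover $L\Omega$. By compactness, some $\nu=(\nu_\ell)\in L\Omega$ lies in none of them. Put
\[
G(u)=\prod_{\ell\in S}\ell^{\min(\operatorname{ord}_\ell f(u),\ \operatorname{ord}_\ell(h(u)-\nu_\ell))}.
\]
We claim that $\sum_uG(u)/|f(u)|$, taken over $f(u)\ne0$, converges.

Suppose $f=\kappa u^b$. The polynomial $h-\nu_\ell$ is non-zero of degree less than $b$. So $\operatorname{ord}_\ell(h(u)-\nu_\ell)\le(b-1)\operatorname{ord}_\ell u+O(1)$ once $\operatorname{ord}_\ell u$ is large, and hence $G(u)\ll[u]_S^{b-1}$. The sum is therefore $\ll\sum_ss^{-1}\sum_{n\ge1}n^{-b}<\infty$, where $s$ runs over the positive integers composed of primes in $S$.

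Suppose instead that $f$ has two distinct roots. Let $f_*$ be a divisor of $f$ in $\Z[u]$ of degree at least 2 with no repeated root. Then $G(u)/|f(u)|\le[f_*(u)]_S/|f_*(u)|$, and $[f_*(u)]_S\ll|u|^{3/2}$ by Theorem~\ref{spart}. By Hensel's lemma, $f_*$ has $O(1)$ roots modulo any $s$ as above. So the terms with $U\le|u|<2U$ contribute
\[
\ll U^{-2}\sum_{s\ll U^{3/2}}s\,(U/s+1)\ll U^{-1/2}(\log U)^{|S|}.
\]
This proves the claim.

Choose $U$ so that the terms with $|u|>U$ sum to less than $\frac12$. Let $Q$ be a high power of $\prod_{\ell\in S}\ell$. Then the class of $\nu$ modulo $Q$ lies in $L\Z$, and misses $A'$ and every $A_u$ with $|u|\le U$ and $f(u)$ an $S$-unit. Let $R$ be the product of the primes outside $S$ that divide some non-zero $f(u)$ with $|u|\le U$. Consider the progression
\[
\mathcal A=\{n: n\equiv\nu \ (\mathrm{mod}\ Q),\ n\equiv e\ (\mathrm{mod}\ R)\}.
\]
Suppose $A_u$ meets $\mathcal A$. By the choice of $S$, the integer $f(u)$ is prime to $R$, and it follows that $|u|>U$. Also $\gcd(f(u),QR)$ divides $G(u)$. So $A_u$ contains a proportion at most $G(u)/|f(u)|$ of $\mathcal A\cap[1,N]$, with an error of at most one element. By \eqref{union}, at least half of $\mathcal A\cap[1,N]$, less $O(\sqrt N)$ elements, is not represented by $LF$. As $\mathcal A\subset L\Z$, this contradicts the hypothesis.
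\end{proof}

For two places at infinity we follow \cite{rawson} in using the classification of Miyanishi and Sugie \cite{ms}.

\begin{theorem}[Miyanishi--Sugie]\label{ms}
If $g=0$ and $r=2$, there are $s,t$ with $\Qb[s,t]=\Qb[x,y]$ such that $F=c+s^aW^b$. Here $c\in\Qb$, the positive integers $a,b$ are coprime, and either $W=t$, or $W=s^lt+p(s)$ with $l\ge1$, $\deg p<l$ and $p(0)\ne0$.
\end{theorem}

\begin{propn}\label{genuszero}
If $g=0$, $r\le2$ and $F$ represents all large integers, then (a) or (b) holds.
\end{propn}
\begin{proof}
If $r=1$, Theorem~\ref{am} applied to a general fibre shows that $F$ is a coordinate, and Proposition~\ref{lineararith} applies.

Let $r=2$, and write $F$ as in Theorem~\ref{ms}. The only reducible fibre is $F=c$. So $c\in\Q$, and the Galois group of $\Q$ permutes $s$ and $W$ up to scalars. For every large prime $\ell$ there are large integers $n$ with $\operatorname{ord}_\ell(n-c)=1$, and these must be represented. If $s$ and $W$ are exchanged, then $F-c$ is a constant times the norm of a polynomial over a quadratic field, and a large inert prime $\ell$ gives a contradiction. So after scaling we have $s,W\in\Q[x,y]$ and $F=c+\kappa s^aW^b$. The same remark about $\ell$ shows that $\min(a,b)=1$.

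By Theorem~\ref{am}, there are coordinates $u,v$ over $\Q$ with $u=s$. Then $t$ is a non-zero constant times $v$, plus a polynomial in $u$. If $b=1$, Proposition~\ref{lineararith} applies. By symmetry, it also applies if $a=1$ and $W$ is a multiple of $t$. In the remaining case, after changing $v$ and rescaling,
\[
F=c+\kappa uW^b,\qquad W=\lambda u^lv+p(u)\in\Z[u,v],
\]
with $b\ge2$, $l\ge1$, $\lambda\ne0$ and $\deg p<l$. If $v\ne0$ and $|u|$ is large, then $|W|\gg|u|$. So the values of $F$ in $[-N,N]$ with $v\ne0$, other than $c$, have $0<|u|\ll N^{1/3}$ and $|W|\ll(N/|u|)^{1/2}$. There are $O(N^{2/3})$ of these. By Lemma~\ref{hilbert}, the line $v=0$ must therefore be a section, and it covers almost all positive integers. By periodicity it covers $\Z$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. If $r\ge3$, Theorem~\ref{count} shows that either Proposition~\ref{lineararith} applies, or finitely many sections cover a periodic set of density one, which must be $\Z$. If $r\le2$ and $g=0$, we use Proposition~\ref{genuszero}. If $r\le2$ and $g\ge1$, we use Proposition~\ref{posgenus}, and only this last case depends on Conjecture~\ref{vojta}.

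\end{document}
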